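\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Totally Real Tritangents on Ellipsoids, Hyperboloids and Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real space sextic lies on a unique quadric. We study how that quadric affects the totally real tritangent planes. For five ovals, we prescribe independently how many tritangents, from $0$ to $8$, touch each oval twice. The total ranges exactly over $[80,120]$ on ellipsoids and on hyperboloids, and over $[84,120]$ on cones. We find the exact range for nineteen of the twenty rigid isotopy types that have real points and real tritangents, including all types on smooth quadrics. This answers two questions of Kulkarni, Ren, Sayyary Namin and Sturmfels.
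\end{abstract}

\maketitle

\section{Introduction}

A \emph{space sextic} is a smooth complete intersection $C=Q\cap K$ of a real quadric and a real cubic in $\PP^3$. It is a canonical curve of genus $4$. By Clifford's Theorem, each of its $120$ odd theta characteristics contains a single effective divisor $D$. The plane that cuts out $2D$ is a \emph{tritangent}, with \emph{contact divisor} $D$. Any other plane that cuts out an even divisor is a tangent plane of a singular $Q$. No tritangent passes through the vertex of such a $Q$, because distinct generators cut disjoint divisors of degree three.

A tritangent is \emph{totally real} if $D$ consists of three distinct real points, and \emph{degenerate} if $D$ is not reduced. Let $N(C)$ be the number of totally real tritangents. Odd theta characteristics form an unramified covering of the space of sextics, and their divisors vary continuously. Hence $N$ is constant near any curve without degenerate real tritangents.

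The components of $C(\RR)$ are called \emph{ovals}. If there are any, then $Q$ is an ellipsoid, a hyperboloid, or a cone with real generators. An oval is \emph{contractible} if it bounds a disc in the smooth real locus of $Q$. The \emph{type} of $C$ is its class under deformations through space sextics on $Q$ and real automorphisms of $Q$. The types are classified in \cite{DZ} for smooth quadrics and in \cite[A3.6.1]{DIK} for the cone; see also \cite[\S 2.2]{FK} and \cite[\S 1]{Or}. The numbers of real tritangents are given by \cite[Proposition 5.1]{GH}. The outcome is as follows.
\begin{itemize}
\item For $1\le s\le 4$, each of the three quadrics carries one type of non-dividing curve with $s$ ovals. It has $2^{s+2}$ real tritangents. Each also carries one type with $s=5$ ovals, and it has $120$ real tritangents. We call these \emph{type $s$}. On a cone, $s-1$ of the ovals are contractible.
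\item Dividing curves with three ovals have $24$ real tritangents. On the ellipsoid they form one type, denoted $3'$. On the hyperboloid and on the cone they form two: type $3'$ has two contractible ovals and type $3''$ has none. On the cone, the contractible ovals lie on opposite sides of the third oval for type $3'$, and on the same side for type $3$.
\item All other curves have no real points, or are dividing with one oval. They satisfy $N=0$.
\end{itemize}

Kulkarni, Ren, Sayyary Namin and Sturmfels \cite[Theorem 1.1]{KRSS} showed by computation that every $N\in[84,120]$ occurs for five ovals. Their curves lie on a cone. For $s=1,2,3,4$ they observed the ranges $[0,8]$, $[1,15]$, $[10,32]$, $[35,63]$ on the cone. Their Problems (2) and (3) ask for the true ranges there, and for the ranges of the types on smooth quadrics.

Kummer \cite{Ku} proved that $N\ge 8\binom{s}{3}$ for type $s$. Hauenstein, Kulkarni, Sert\"oz and Sherman \cite{HKSS} certified further examples, after which only $80,\ldots,83$ were missing from \cite[Table 2]{Ku}. Tropical examples with $N=64$ and $N=120$ on the hyperboloid appear in \cite{CLMR}. These works do not determine the range on a given quadric. Finashin and Kharlamov \cite{FK} classified the real tritangents of curves on a cone by their position, and our lower bounds for cones can be read off from their Table 1. We show that all these lower bounds are attained on every quadric to which they apply. For five ovals we also control where the planes touch.

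\begin{theorem}\label{thm:main}
Let $(m_1,\ldots,m_5)\in\{0,1,\ldots,8\}^5$. On the ellipsoid, and on the hyperboloid, there is a space sextic with five ovals $O_1,\ldots,O_5$ whose totally real tritangents are precisely
\begin{itemize}
\item $80$ planes that touch three different ovals, and
\item for each $j$, exactly $m_j$ planes that touch $O_j$ twice and another oval once.
\end{itemize}
On the cone, such a curve exists if and only if at most one $m_j$ is zero. Each case that occurs does so on an open semialgebraic set of sextics on the given quadric. The set of all values of $N$ for five ovals is $[80,120]$ on either smooth quadric and $[84,120]$ on the cone.
\end{theorem}

\begin{theorem}\label{thm:table}
The values of $N$ for each type are exactly the integers in the intervals of Table~\ref{tab}, where $n$ is an integer with $20\le n\le 24$. Each value is attained on an open semialgebraic set of sextics on the given quadric.
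\end{theorem}

\begin{table}[h]
\[
\begin{array}{l|ccccccc}
\text{type} & 1&2&3&4&5&3'&3''\\
\text{real tritangents} & 8&16&32&64&120&24&24\\ \hline
\text{ellipsoid} & [0,8]&[0,16]&[8,32]&[32,64]&[80,120]&[0,24]&\\
\text{hyperboloid} & [0,8]&[0,16]&[8,32]&[32,64]&[80,120]&[0,24]&[0,24]\\
\text{cone} & [0,8]&[1,16]&[10,32]&[35,64]&[84,120]&[2,24]&[0,n]
\end{array}
\]
\caption{Numbers of totally real tritangents, by quadric and type.}\label{tab}
\end{table}

We have not been able to determine $n$. If the types $3'$ and $3''$ are taken together, then the answer is complete: it gives the exact range for every quadric, number of ovals and dividing type.

Section 2 constructs sextics near a double twisted cubic and locates all their contact points. Section 3 gives the lower bounds and proves Theorem~\ref{thm:main}. Section 4 obtains the remaining extreme values by smoothing a conic and an elliptic quartic. Section 5 fills in the intermediate values and proves Theorem~\ref{thm:table}, and Section 6 lists open questions. No proof relies on a computer.

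\section{Near a Double Twisted Cubic}

When a curve of genus $4$ becomes hyperelliptic, its canonical model tends to a double twisted cubic, and its odd theta characteristics tend to the $\binom{10}{3}$ triples of Weierstrass points. We make this classical degeneration explicit, in a form that allows Weierstrass points to collide.

Set $a_j=2^{-j}$ for $j=2,\ldots,5$, and $\Pi_0=u^2\prod_{j=2}^5(u-a_j)^2$. Let $f$ be a polynomial of degree $10$ near $-\Pi_0$, with leading coefficient $-1$. Choose a cubic form $F$, depending linearly on $f$ over $\RR$, such that $f(u)=f(0)+uF(1,u,u^2,u^3)$. For small $t$ consider
\begin{equation}\label{eq:family}
Q:\ x_2^2-x_1x_3=t f(0)\,x_0^2,\qquad\quad K:\ x_0^2x_3-2x_0x_1x_2+x_1^3=tF .
\end{equation}
In this section, $O(t)$ denotes $t$ times a function that is analytic in all variables and parameters.

\begin{lemma}\label{lem:family}
The family \eqref{eq:family} can be parametrized by pairs $(t,\Pi)$ near $(0,\Pi_0)$, with $\Pi$ monic of degree $10$, so that the following hold when $t>0$ and $\Pi$ is real and squarefree.
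\begin{enumerate}
\item[(a)] $C=Q\cap K$ is a space sextic. The quadric $Q$ is an ellipsoid, a cone or a hyperboloid according as $\Pi(0)$ is positive, zero or negative.
\item[(b)] The part of $C$ where $u=x_1/x_0$ satisfies $|u|\le1$ contains $C(\RR)$. It has a real analytic equation $Y^2=t\,e(u)\,\Pi(u)$, with $e=-1+O(t)$.
\item[(c)] On this part, $\sum_i p_ix_i/x_0=P_p(u)+YR_p(u)$, where
\[
P_p=p_0+p_1u+p_2u^2+p_3u^3+O(t),\qquad R_p=p_2+2p_3u+O(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $t=0$ the zero set of \eqref{eq:family} is the twisted cubic $(1:u:u^2:u^3)$, so $C$ lies close to that curve. Set $x_0=1$, $x_1=u$ and $x_2=u^2+z$. Solving the equation of $K$ gives $x_3=u^3+2uz+O(t)$. The equation of $Q$ then becomes
\[
z^2=t\,\bigl(f(0)+uF\bigr),
\]
and the bracket equals $f(u)$ when $z=t=0$. Weierstrass preparation in $z$ turns this into $Y^2=t\tilde f(u)$, where $Y=z+O(t)$ and $\tilde f=f+O(t)$. Setting $u=0$ shows that $\tilde f(0)=f(0)$. Weierstrass division gives (c).

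Write $\tilde f=e\Pi$, with $\Pi$ monic and $e$ invertible on the unit disc. At $t=0$ we have $\Pi=-f$, so $(t,f)\mapsto(t,\Pi)$ is a local analytic isomorphism. The quadric has signature $(2,2)$ if $f(0)>0$ and $(3,1)$ if $f(0)<0$, and it is a cone if $f(0)=0$. Since $f(0)=e(0)\Pi(0)$, this gives the rule in (a).

The rest of $C$ lies in the chart $x_3=1$, where $v=x_2$ satisfies $|v|\le 2$. Solve the equation of $Q$ for $x_1$ and put $x_0=v^3+z$. The equation of $K$ becomes $z^2=t\,(v^{10}f(1/v)+O(z)+O(t))$. The bracket has no zeros there, and it is negative at real points. So this part of $C$ is smooth and has no real points.
\end{proof}

\begin{lemma}\label{lem:planes}
The tritangents $H_g$ of $C$ are indexed by the $120$ monic cubic divisors $g$ of $\Pi$, and $H_g$ is real if and only if $g$ is real. Put $h=e\Pi/g$. The $u$-coordinates of the contact points of $H_g$ are the three zeros in the unit disc of
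\begin{equation}\label{eq:contact}
g-\frac{tR^2h}{4A^2},\qquad\text{where}\quad A=1+O(t),\quad R=2u-(\text{sum of the roots of }g)+O(t).
\end{equation}
The functions $A$ and $R$ are analytic in $u$, $t$ and the coefficients of $g$ and $\Pi/g$, near each of the finitely many factorizations of $\Pi_0$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the Banach algebra of continuous functions on the closed unit disc that are holomorphic inside. We solve
\[
P_p=Ag+\frac{tR_p^2h}{4A}
\]
for $p=(p_0,p_1,p_2,1)$ and $A\in\mathcal B$. At $t=0$, a solution is $P_p=g$, $A=1$. The linearization there is $(\dot p,\dot A)\mapsto \dot p_0+\dot p_1u+\dot p_2u^2-\dot Ag$. By division with remainder, this is an isomorphism $\CC^3\times\mathcal B\to\mathcal B$, even if $g$ has multiple roots. The Implicit Function Theorem gives an analytic solution, compatible with complex conjugation.

Put $R=R_p$ and $\phi=P_p+YR$, and let $H_g$ be the plane with coefficients $p$. From $Y^2=tgh$ we get
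\[
4Ag\,\phi=(2Ag+YR)^2,\qquad\quad P_p^2-Y^2R^2=A^2\Bigl(g-\frac{tR^2h}{4A^2}\Bigr)^2 .
\]
The zeros of $g$ on $C$ are double, so the first identity shows that all zeros of $\phi$ over the disc have even order. By the second identity and Rouch\'e's Theorem, there are six of them, and they lie over the zeros of \eqref{eq:contact}. Thus $H_g$ cuts an even divisor on $C$.

Suppose a polynomial in $u$ is the square of a meromorphic function on our double cover of the disc. That function is even or odd in $Y$. Hence the polynomial has either no zeros of odd order in the disc, or exactly ten. If $H_g=H_{g'}$, then $gg'$ is such a square, so $g=g'$. If $Q$ is a cone and $H_g$ were tangent to it, then $u\phi$ would be a square, and so would $ug$. This is impossible. We have therefore found $120$ distinct tritangents, and $\overline{H_g}=H_{\bar g}$.
\end{proof}

We now fix $s\in\{1,\ldots,5\}$ and take
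\[
\Pi=q_1q_2q_3q_4q_5,\qquad q_j=(u-a_j)^2-\eps_j .
\]
Here $a_1$ and the $\eps_j$ are small real numbers, with $\eps_j>0$ for $j\le s$ and $\eps_j<0$ for $j>s$. The curve has one oval $O_j$ near $u=a_j$ for each $j\le s$. It has $\binom{2s}{3}+2s(5-s)$ real tritangents. This equals $2^{s+2}$ for $s\le4$, so $C$ has type $s$.

For $8\binom s3$ of the real cubics $g$, the roots come from three different factors $q_j$. The zeros of \eqref{eq:contact} then lie near three different $a_j$. Hence $H_g$ is totally real and touches three ovals. Every other real $g$ has the form $(u-W)q_j$, where $W$ is a real root of some $q_i$ with $i\ne j$. Let $W^*$ be the other root of $q_i$.

\begin{lemma}\label{lem:threshold}
Let $g=(u-W)q_j$. There is a real number
\begin{equation}\label{eq:theta}
\Theta_j(W)=\frac{\gamma_jW}{W-a_j}+O(t),\qquad \gamma_j=\frac12\Bigl(\prod_{k\ne j}q_k(a_j)\Bigr)^{1/2},
\end{equation}
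analytic in $t$, $W$, $W^*$ and the coefficients of the $q_k$ with $k\neq i$, with the following property. If $\eps_j>t\,\Theta_j(W)^2$, then $H_g$ is totally real, and it touches $O_j$ twice and $O_i$ once. If $\eps_j<t\,\Theta_j(W)^2$, then two of its contact points are not real.
\end{lemma}

\begin{proof}
One zero of \eqref{eq:contact} is near $a_i$, and it is real. Dividing by $u-W$, we see that the other two are the zeros near $a_j$ of
\[
(u-a_j)^2+tS(u)^2-\eps_j,\qquad\text{where}\quad S=\frac{R}{2A\,(u-W)}\Bigl(-e\prod_{k\ne j}q_k\Bigr)^{1/2}.
\]
The function $(u-a_j)^2+tS^2$ is strictly convex on a real interval around $a_j$. Its minimum is attained at the solution $u^*$ of $u=a_j-tSS'$. The minimum value is $t\Theta^2$, where $\Theta=S(u^*)\sqrt{1+tS'(u^*)^2}$. Since $R(a_j)=-W+O(t)$, this $\Theta$ has the form \eqref{eq:theta}.
\end{proof}

So each oval comes with its own list of thresholds, and its size decides how many of them are passed.

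\begin{proposition}\label{prop:construct}
Fix one of the three quadrics, $s\in\{1,\ldots,5\}$, and integers $m_1,\ldots,m_s\in[0,2s-2]$. For the cone assume $m_2,\ldots,m_s\ge1$.
\begin{enumerate}
\item[(a)] The quadric contains a sextic of type $s$, without degenerate real tritangents, whose totally real tritangents are $8\binom s3$ planes touching three ovals and, for each $j$, exactly $m_j$ planes touching $O_j$ twice and another oval once.
\item[(b)] The quadric contains a sextic for which exactly one of the $120$ tritangents is degenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa=2,1,\frac12$ for the ellipsoid, the cone and the hyperboloid, respectively. Put $c=\frac12a_2a_3a_4a_5$. For small $\lambda>0$, and $\rho$ in the box $[c/4,4c]\times[\lambda^2,1]^{s-1}$, set
\[
t=\lambda^2,\qquad a_1=\kappa\lambda\rho_1,\qquad \eps_j=\lambda^2\rho_j^2\ \ (j\le s),\qquad \eps_j=-\lambda^2\ \ (j>s).
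\]
The roots of $q_1$ are $(\kappa\pm1)\lambda\rho_1$, so $Q$ is of the desired kind. By Lemma~\ref{lem:threshold}, the plane given by $(u-W)q_j$ has non-real contact points when $j>s$. This settles (a) for $s=1$. Let $s\ge2$. For $j\le s$ we must compare $\rho_j$ with the $2s-2$ thresholds $|\Theta_j(W)|$.

We claim that, for small $\lambda$, these thresholds are pairwise distinct throughout the box. The analyticity in \eqref{eq:theta} gives
\begin{equation}\label{eq:diff}
\Theta_j(W)-\Theta_j(W^*)=(W-W^*)\Bigl(\frac{-\gamma_ja_j}{(W-a_j)(W^*-a_j)}+O(\lambda^2)\Bigr).
\end{equation}
This is nonzero, even for $j=1$, since $a_1$ has order $\lambda$. If $i\ge2$, then $\Theta_j(W)$ and $\Theta_j(W^*)$ have the same sign, so their absolute values differ. If $i=1$, the two thresholds are
\begin{equation}\label{eq:small}
|\kappa\pm1|\,\lambda\rho_1\gamma_j/a_j+O(\lambda^2),
\end{equation}
and they differ as well. It remains to compare different indices $i$. For $j\ge2$, the thresholds divided by $\gamma_j$ tend to $0$ if $i=1$, and to $2^j/|2^i-2^j|$ if $i\ge2$. These limits are distinct. For $j=1$ we have $\Theta_1(W)=\gamma_1(1+a_1/a_i)+O(\lambda^2)$, and these values differ by amounts of order $\lambda$. The claim follows.

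Order the thresholds as $\tau_{j,1}<\cdots<\tau_{j,2s-2}$, and put $\tau_{j,0}=0$ and $\tau_{j,2s-1}=2\tau_{j,2s-2}$. Consider the continuous map
\[
\rho\ \longmapsto\ \Bigl(\tfrac12\bigl(\tau_{j,m_j}+\tau_{j,m_j+1}\bigr)\Bigr)_{j=1,\ldots,s}.
\]
It sends the box to itself when $\lambda$ is small. Indeed, all thresholds for $j=1$ are $c+O(\lambda)$. For $j\ge2$ all thresholds are less than $1/2$, and by \eqref{eq:small} the $j$th coordinate is at least a fixed positive multiple of $\lambda$. For $\kappa=1$ this uses $m_j\ge1$. By Brouwer's Theorem the map has a fixed point. There $\tau_{j,m_j}<\rho_j<\tau_{j,m_j+1}$ for all $j$, which proves (a).

For (b), take $s=5$ and $\rho_2=\cdots=\rho_5=1$, and move $\rho_1$ from $c/4$ to $4c$. Then $N$ goes from $112$ to $120$, so some tritangent degenerates on the way. All $120$ tritangents are real, and one can degenerate only when its threshold equals $\rho_1$. By the claim, this happens for one at a time.
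\end{proof}

\section{Tritangents That Must Be Totally Real}

Part (a) of the next proposition is due to Kummer \cite[\S 4]{Ku}. Part (b) corresponds to the tritangents of type $T_0^*$, which Finashin and Kharlamov \cite[Table 1]{FK} count using the root system $E_8$. We give a short direct argument.

We use the following consequence of the work of Atiyah \cite{At} and Johnson \cite{Jo}. Let $\sigma$ be a nonzero section of a theta characteristic $L$. Let $\gamma$ be a smooth simple closed curve avoiding the zeros of $\sigma$, along which $\sigma^2(\dot\gamma)$ winds $k$ times around $0$. Let $\alpha_\gamma$ be the line bundle obtained by cutting the trivial bundle along $\gamma$ and regluing with $-1$. Then
\begin{equation}\label{eq:parity}
h^0(L\otimes\alpha_\gamma)\equiv h^0(L)+k+1 \pmod 2 .
\end{equation}

\begin{proposition}\label{prop:lower}\leavevmode
\begin{enumerate}
\item[(a)] A sextic of type $s$ has exactly $8\binom s3$ tritangents that touch three different ovals.
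\item[(b)] Let $O$ be a contractible oval of a sextic on the cone. Then some totally real tritangent touches $O$ twice and the non-contractible oval $J$ once.
\end{enumerate}
\end{proposition}

\begin{proof}
The parity of the degree of a real divisor on an oval is constant under deformation. A real tritangent touches three ovals exactly when three of these parities are odd. So (a) follows from Proposition~\ref{prop:construct}.

For (b), let $\pi:C\to\PP^1$ be the projection from the vertex. Then $L=\pi^*\mathcal O(1)$ is a real theta characteristic with $h^0(L)=2$. Lift $\pi|_O$ to the universal cover of $\PP^1(\RR)$. The generator at a maximum of this lift is tangent to $O$. It also meets $J$, so it contains no other point of $O$. The generators just beyond it therefore miss $O$. Thus $L$ has a real section $\sigma$ without zeros on $O$. The form $\sigma^2$ is real and nonzero along $O$, so \eqref{eq:parity} applies with $k=0$. It shows that $L\otimes\alpha_O$ is odd.

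A nonzero section $\psi$ of $L\otimes\alpha_O$ is a section of $L$ on $C\setminus O$ whose two boundary values along $O$ satisfy $\psi_-=-\psi_+$. It is unique up to scale, so we may assume $\overline{\psi(\bar x)}=-\psi(x)$. Conjugation exchanges the two sides of $O$, and hence $\psi_+$ is real. Stokes' Theorem for the holomorphic form $\sigma\psi$ on $C\setminus O$ gives
\[
2\int_O\frac{\psi_+}{\sigma}\,\sigma^2=0 .
\]
So the real function $\psi_+/\sigma$ changes sign, and it has two distinct zeros on $O$. On $J$ the map $\pi$ has degree $\pm1$, so the real points of $L$ over $J$ form a M\"obius band. Its real section $i\psi$ must vanish somewhere. This accounts for all three contact points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The curves are given by Proposition~\ref{prop:construct}(a) with $s=5$, after renumbering the ovals in the case of the cone. They have no degenerate tritangents, so the same description holds for all nearby sextics. On the cone there are four contractible ovals, and Proposition~\ref{prop:lower}(b) forces $m_j\ge1$ for each of them. Proposition~\ref{prop:lower} also gives $N\ge80$ always, and $N\ge84$ on the cone. The sums $80+m_1+\cdots+m_5$ take all values from these bounds up to $120$.
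\end{proof}

\section{A Conic and an Elliptic Quartic}

Let $Q$ be one of our three quadrics. Let $E=Q\cap Q'$ be a smooth complete intersection with a second real quadric. Let $H$ be a real plane such that $\Gamma=Q\cap H$ is a smooth conic with real points, meeting $E$ in four distinct points $n_1,\ldots,n_4$. We use the same letters for surfaces and their equations. For a real cubic $G$ with all $G(n_i)\ne0$, and small $\eps>0$, the curve
\[
C_\eps=Q\cap\{HQ'=\eps G\}
\]
is a space sextic. The sign of $G$ at a real node of $C_0=\Gamma\cup E$ selects one of the two smoothings of that node. Limits of tritangents on nodal curves are studied in general in \cite{CS}. We derive what we need directly, because we must also follow the contact points.

The pencil spanned by $Q$ and $Q'$ contains four cones. Call a real plane \emph{special} if it is tangent to $\Gamma$, at a point $r$, and to a cone $Q_k\ne Q$ of the pencil. Its line of contact with $Q_k$ meets $E$ in a divisor $p+p'$. The plane is \emph{good} if $p,p'$ are real and distinct, and \emph{bad} if they are not real. None of $r,p,p'$ is a node. Otherwise the plane would be tangent at that node to both $Q$ and $Q_k$, but these meet transversally. For the same reason, a special plane is not a tangent plane of a cone $Q$.

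\begin{lemma}\label{lem:limits}
Suppose that real tritangents $T_\eps$ of $C_\eps$, and their contact divisors, converge to $T$ and $D$ along a sequence $\eps\to0$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $T=H$, and $D$ is the divisor of a binary cubic $\sigma$ on $\Gamma\cong\PP^1$ with $\sigma^2=G$ at the four nodes.
\item[(b)] $D=n_i+n_j+p$, where $2p\sim n_k+n_l$ on $E$ and $\{i,j,k,l\}=\{1,2,3,4\}$.
\item[(c)] $T$ is special and $D=r+p+p'$.
\item[(d)] $Q$ is a cone and $T$ is tangent to it.
\end{enumerate}
For small $\eps$, at most one tritangent of $C_\eps$ is close to a given good plane.
\end{lemma}

\begin{proof}
Suppose $T=H$. Write $T_\eps=\{H=\delta M_\eps\}$, with $M_\eps$ of norm one in a fixed complement of $H$. Parametrize the conics $Q\cap T_\eps$ by maps converging to a parametrization of $\Gamma$. On these conics, $\delta M_\eps Q'-\eps G$ is a square. Divide by $\max(|\delta|,\eps)$ and pass to a limit. We obtain a square $\alpha MQ'-\beta G$ on $\Gamma$, with $(\alpha,\beta)\ne(0,0)$. Now $Q'$ has four simple zeros on $\Gamma$ and $M$ has only two zeros, so $\beta\ne0$. This gives (a).

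If $T\ne H$, then $T\cdot\Gamma+T\cdot E=2D$. If $T\cdot\Gamma$ consists of two distinct points, then both are nodes, and we get (b). Otherwise $T\cdot\Gamma=2r$ and $T\cdot E=2p+2p'$. The pencil of conics in $T$ with this base scheme contains the double line through $p$ and $p'$. The corresponding quadric is a cone tangent to $T$. This gives (c) or (d).

Near a good plane, a linear form defines a tritangent only if its three critical values on $C_\eps$ near $r,p,p'$ vanish. At $\eps=0$, the differentials of these three functions are the evaluations at $r,p,p'$. They are independent, since a line through all three points would lie in $Q\cap Q_k=E$. The Implicit Function Theorem gives the last claim.
\end{proof}

Case (d) is where cones behave differently. Parametrize the cone as $(1:x:x^2:w)$, so that its generators are the vertical lines. Assume that no real generator meets $C_0$ in a single point of multiplicity three. Near a real node, $C_\eps$ then has an equation
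\begin{equation}\label{eq:node}
(w-m(x))^2=d(x),\qquad d(x)=e(x)\bigl((x-x_0)^2-\delta\bigr),\qquad e>0 .
\end{equation}
The smoothing is \emph{vertical} if $\delta>0$, so that there is a left branch and a right branch. It is \emph{horizontal} if $\delta<0$.

\begin{lemma}\label{lem:cone}
In case {\rm(d)}, the plane $T$ touches $Q$ along the generator through a real node. For small $\eps$, at most one tritangent is close to $T$. It is totally real if the smoothing of that node is vertical. It has two non-real contact points if the smoothing is horizontal.
\end{lemma}

\begin{proof}
Let the generator be $x=0$. Write $C_\eps$ as $F_\eps(x,w)=0$, with $F_\eps$ monic of degree $3$ in $w$. The plane $T_\eps$ has the form $w=\beta+(x-a)^2/\rho^2$, where $a$, $\rho$ and $\rho^2\beta$ tend to $0$, and $\rho$ may be imaginary. The polynomial $F_\eps(a+\rho\xi,\beta+\xi^2)$ in $\xi$ is a square. If $\beta$ were unbounded, then substituting $\xi=\sqrt\beta\,\zeta$ and dividing by $\beta^3$ would exhibit $(1+\zeta^2)^3$ as a limit of squares. So we may assume that $\beta$ converges, to $\beta_0$. Then $\prod_{i=1}^3(\xi^2+\beta_0-w_i)$ is a square, where the $w_i$ are the roots of $F_0(0,w)$. They are not all equal, so after renumbering $w_1=w_2\ne w_3=\beta_0$.

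Consequently, one contact point tends to $(0,w_3)$, and it is real. The other two tend to $(0,w_1)$. Their coordinates $x_\pm=a+\rho\xi_\pm$ satisfy $\xi_\pm\to\pm\sqrt{w_1-w_3}\ne0$. In particular, $x_+-x_-$ has exact order $|\rho|$.

Near $(0,w_1)$, write $C_\eps$ as $y^2=d(x)$ with $y=w-m(x)$. Along $T_\eps$, regard $y$ as a function of $x$. At $x_\pm$ we have $y^2=d$ and $2yy'=d'$, while $y'$ has exact order $1/|\rho|$. Hence
\begin{equation}\label{eq:dd}
d(x_\pm)=O(\rho^2)\,d'(x_\pm)^2 .
\end{equation}
If $(0,w_1)$ were a smooth point of $C_0$, then $d$ would have a simple zero, and \eqref{eq:dd} would put both $x_\pm$ within $O(\rho^2)$ of it. This is a contradiction. So $(0,w_1)$ is a node, and it is real because $T$ is real. With $d$ as in \eqref{eq:node}, equation \eqref{eq:dd} gives $(x_\pm-x_0)^2=\delta\,(1+O(\rho^2))$. The two numbers $x_\pm-x_0$ must approximate opposite square roots of $\delta$, again because their difference has order $|\rho|$. Therefore $(x_+-x_-)^2=4\delta\,(1+o(1))$. The pair $\{x_+,x_-\}$ is invariant under conjugation, so it is real exactly when $\delta>0$.

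For uniqueness, let $U$ be the part of $C_\eps$ in small neighborhoods of $(0,w_1)$ and $(0,w_3)$. It is the disjoint union of an annulus and a disc. Outside $U$, the ratio $T_\eps/T$ is close to $1$, so it has a square root. The unramified double cover defined by $\sqrt{T_\eps/T}$ is thus trivial outside $U$. It is not trivial, because it corresponds to the difference between an odd theta characteristic and the even one cut by the generators. Since $H^1_c(U,\mathbb Z/2)=\mathbb Z/2$, there is at most one such cover. It determines $T_\eps$.
\end{proof}

\begin{corollary}\label{cor:smooth}\leavevmode
\begin{enumerate}
\item[(i)] Suppose that all four nodes are real and all special planes are good. Prescribe a smoothing of each node. After a small perturbation of $H$, there is a curve $C_\eps$ with these smoothings whose real tritangents are all totally real, with the following exception. If $Q$ is a cone, each horizontal smoothing may contribute one real tritangent with non-real contact points.
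\item[(ii)] Suppose that no node is real, and that all special planes are bad except for $\nu$ good ones. Then there is a curve $C_\eps$ with $N\le \nu$.
\end{enumerate}
In both cases $C_\eps$ has no degenerate real tritangent.
\end{corollary}

\begin{proof}
A limit of special planes is special, and being good is an open condition. So the hypothesis of (i) survives a small perturbation of $H$. We may thus assume that $2n_i\not\sim n_k+n_l$ for distinct $i,k,l$, and that Lemma~\ref{lem:cone} applies if $Q$ is a cone. Choose $G$ with the prescribed signs, and with $|G(n_i)|$ much smaller than $|G(n_4)|$ for $i=1,2,3$. Every cubic $\sigma$ in case (a) then has one zero near each of $n_1,n_2,n_3$. So in cases (a), (b) and (c), the real divisor $D$ consists of three distinct real points. The same holds for real divisors close to $D$. Claim (i) now follows by compactness from Lemmas~\ref{lem:limits} and~\ref{lem:cone}.

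For (ii), let $n_2=\bar n_1$, and choose $|G(n_1)|$ much smaller than $|G(n_3)|$. Then $\sigma$ has a zero near $n_1$. So $D$ has non-real points in cases (a) and (b), and also for bad planes. Lemma~\ref{lem:cone} applies and excludes case (d). Each good plane accounts for at most one tritangent, which is totally real.
\end{proof}

Our first example treats type $1$ and the dividing types on the cone.

\begin{example}\label{ex:sym}
In affine coordinates $(y,z,w)$, let $Q$ be the cylinder $y^2+z^2=1$, and take
\[
Q':\ w^2=ay^2+bz^2,\qquad\quad H:\ w=kz\quad(k>0).
\]
The nodes satisfy $(k^2-b)z^2=ay^2$. The other cones in the pencil are $Q'$ and
\[
Q_2:\ w^2=a+(b-a)z^2,\qquad\quad Q_3:\ w^2=b+(a-b)y^2 .
\]
Tangent planes of $Q'$ contain the origin, which is inside $\Gamma$, so they are not special. The special planes tangent to $Q_2$ are given by the real solutions of
\[
w=\alpha+\beta z,\qquad \frac{\alpha^2}{a}+\frac{\beta^2}{b-a}=1,\qquad \alpha^2=(\beta-k)^2 .
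\]
They touch $Q_2$ along $z=a\beta/((b-a)\alpha)$. Those tangent to $Q_3$ are given by
\[
w=\alpha+\beta y,\qquad \frac{\alpha^2}{b}+\frac{\beta^2}{a-b}=1,\qquad \alpha^2=\beta^2+k^2 .
\]
They touch $Q_3$ along $y=b\beta/((a-b)\alpha)$. If $a(b-a)(b-k^2)$ is positive, only the first system has real solutions. If it is negative, only the second does. A plane is good if its value of $|z|$, respectively $|y|$, is less than $1$, and bad if that value exceeds $1$. We find:
\[
\begin{array}{c|c|c|c|c}
&(a,b,k^2)&\text{nodes}&\text{lines of contact}&\text{special planes}\\ \hline
\text{A}&(1,-1,1)&\text{real}&|z|=0,\ 2/3&\text{four good}\\
\text{B}&(1,4,5)&\text{real}&y^2=2/3&\text{four good}\\
\text{C}&(4,3,1)&\text{not real}&y^2=3&\text{four bad}\\
\text{D}&(-8,1,4)&\text{not real}&|z|=4(6\pm\sqrt6)/15&\text{two good, two bad}
\end{array}
\]
We apply Corollary~\ref{cor:smooth} to each row.

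In A, the curve $E$ has two contractible ovals. The conic passes through one from bottom to top, and through the other from top to bottom. Four vertical smoothings give type $1$ with $N=8$.

In B, the curve $E$ has two non-contractible ovals, and $\Gamma$ crosses each twice. Four vertical smoothings give type $3'$ with $N=24$. Four horizontal smoothings give type $3''$ with $N\ge20$.

In C, the conic runs between the two non-contractible ovals of $E$. We get type $3''$ with $N=0$.

In D, the curve $E$ has two contractible ovals, on opposite sides of $\Gamma$. We get type $3'$ with $N\le2$.
\end{example}

Moving $Q$ in the pencil gives the two extreme values on the hyperboloid that we do not obtain from the cone.

\begin{example}\label{ex:hyp}
Keep $E$ and $H$ from row B, and replace $Q$ by a nearby hyperboloid in the pencil. Special planes tangent to $Q'$, $Q_2$ or $Q_3$ are still good, by the limit argument in the proof of Corollary~\ref{cor:smooth}. Those tangent to the cylinder are good too, because each of its real generators meets $E$ in two distinct real points. The smoothings that were horizontal now give type $3''$ with $N=24$.

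Next keep $E$ and $H$ from row D. Move $Q$ along the segment
\[
(y^2+z^2-1)+\nu\,(9z^2-8-w^2)=0,\qquad 0\le\nu\le1 .
\]
These quadrics are hyperboloids for $\nu>0$, and the four nodes do not change. So the smoothed curve still has type $3'$. At $\nu=1$ the conic $\Gamma$ is $y^2+6z^2=9$. The real points of $H$ on the cylinder, on $Q'$ and on $Q_3$ all lie inside $\Gamma$. Hence no real tangent plane of these cones is special.

Consider the tangent plane of $Q_2$ at a real point $(y_0,z_0,w_0)$ of $E$. It meets $H$ in the line $z=8/(9z_0-2w_0)$. Since $9z_0^2=w_0^2+8$ and $|w_0|\le1$, we have $|9z_0-2w_0|\ge7$. As $8/7<\sqrt{3/2}$, this line is not tangent to $\Gamma$. So all special planes are bad, and we get type $3'$ with $N=0$.
\end{example}

The last example contains the values $16$ and $64$, which the search on cones in \cite{KRSS} did not reach.

\begin{example}\label{ex:max}
On the cone $(1:x:x^2:w)$, for small $b>0$ and $j\in\{-1,0,1\}$, take
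\[
E:\ w^2=f(x)=(1-x^2)(x^2+b^2),\qquad\quad \Gamma:\ w=\tfrac23b+\tfrac45x+jx^2 .
\]
The curve $E$ has one oval, with an upper and a lower branch. Two nodes are at $x=b\xi$, where $\xi$ tends to the roots of $81\xi^2-240\xi+125$ as $b\to0$. These roots are real and positive, so both nodes are on the upper branch. The other two nodes tend to the solutions of $(\frac45+jx)^2=1-x^2$, one negative and one positive. From left to right, the four nodes lie on the lower (L) or upper (U) branch as follows:
\[
j=-1:\ \ \mathrm{LUUL},\qquad\quad j=0:\ \ \mathrm{LUUU},\qquad\quad j=1:\ \ \mathrm{UUUU}.
\]
Smooth all four nodes vertically. Each pair of consecutive letters U produces a contractible oval. The remaining arcs join into one non-contractible oval, which lies below all the others. The types are therefore $2$, $3$ and $4$.

A special plane has the form $w=m(x)$, where $m^2-f=\pm q^2$ for a real polynomial $q$. The sign is $+$, because $f$ takes negative values. So $f=(m-q)(m+q)$, and
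\[
2m=\mu\,(1-x^2)+\mu^{-1}(x^2+b^2)\qquad\text{for some real }\mu\ne0 .
\]
This plane touches $E$ where $x^2=(\mu^2-b^2)/(1+\mu^2)$, so it is good if $|\mu|>b$. It is tangent to $\Gamma$ when
\[
(1-2j\mu-\mu^2)\bigl(\mu^2-\tfrac43b\mu+b^2\bigr)=\tfrac{16}{25}\mu^2 .
\]
As $b\to0$, two roots of this quartic tend to the nonzero solutions of $\mu^2+2j\mu=\frac9{25}$. For the other two, $\mu/b$ tends to the roots of $27\nu^2-100\nu+75$. These are $(50\pm5\sqrt{19})/27$, and both exceed $1$. Hence all special planes are good. Corollary~\ref{cor:smooth} gives sextics on the cone with $N=16$, $32$ and $64$.
\end{example}

\section{Crossing the Discriminant}

It was suggested in \cite[Remark 2.4]{KRSS} that intermediate values could be obtained by crossing the tritangent discriminant along a general path. We carry this out on a fixed quadric.

\begin{lemma}\label{lem:walls}
Consider two sextics of the same type on $Q$, without degenerate real tritangents. Every integer between their values of $N$ is attained by another such sextic.
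\end{lemma}

\begin{proof}
Let $V\subset H^0(Q,\mathcal O(3))\cong\CC^{16}$ be the open set of equations of smooth sextics. The pairs (equation, tritangent) form an unramified covering of $V$ of degree $120$. Let $Z$ be the set of pairs whose tritangent is degenerate. Locally, $Z$ is the zero set of the discriminant of the contact divisor. So each of its components has dimension at least $15$.

Consider first the pairs in $Z$ whose plane $T$ meets $Q$ in a smooth conic. The choices of $T$ and of a divisor $4p+2q$ on that conic form an irreducible variety of dimension $5$. Each choice imposes six independent linear conditions on the equation. These pairs therefore form an irreducible variety of dimension $15$.

Otherwise $Q$ is smooth, and $T\cap Q$ consists of two lines meeting in a point $o$. Each line meets the curve in a divisor of degree three that is even away from $o$. These divisors are thus $o+2p$ and $o+2q$. Degeneracy means that $p$ or $q$ equals $o$. There are three parameters for such data, and they impose five linear conditions. These pairs have dimension at most $14$.

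It follows that $Z$ is irreducible, and its image $\Delta\subset V$ is an irreducible hypersurface. The curves with at least two degenerate tritangents form a closed subvariety $\Delta'\subset\Delta$, because the covering is unramified. By Proposition~\ref{prop:construct}(b) we have $\Delta'\ne\Delta$. So $\Delta'$ has codimension at least two in $V$.

After applying an automorphism of $Q$ and changing the sign of an equation if necessary, our two curves lie in one component of $V(\RR)$. Move them slightly off $\Delta$, which does not change $N$. A general polygonal path between them in $V(\RR)$ avoids $\Delta'$ and meets $\Delta$ finitely often. At each crossing only one tritangent degenerates, so $N$ changes by at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:table}]
The lower bounds in Table~\ref{tab} follow from Proposition~\ref{prop:lower}. Define $n$ to be the largest value of $N$ for type $3''$ on the cone. Then $20\le n\le24$ by Example~\ref{ex:sym}. Totally real tritangents persist under perturbation, so $n$ is attained by a curve without degenerate tritangents. All other upper bounds are the numbers of real tritangents. By Lemma~\ref{lem:walls}, it suffices to attain both ends of each interval by curves without degenerate real tritangents.

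For types $1,\ldots,5$, the lower ends on all three quadrics come from Proposition~\ref{prop:construct}(a), with the $m_j$ as small as allowed. The same proposition gives $120$. On the cone, Example~\ref{ex:sym} gives the upper end for type $1$, both ends for type $3'$, and the lower end for type $3''$. Example~\ref{ex:max} gives the upper ends for types $2,3,4$. This completes the last row.

Now perturb the cone to an ellipsoid or a hyperboloid, keeping the cubic fixed. This preserves $N$ and the type, except that $3''$ becomes $3'$ on the ellipsoid. We obtain all remaining ends but two: the value $0$ for type $3'$ and the value $24$ for type $3''$, both on the hyperboloid. These are supplied by Example~\ref{ex:hyp}. Finally, $N$ is constant near each of the curves produced, which gives the open sets.
\end{proof}

\section{What Remains?}

On smooth quadrics, the only restrictions on $N$ are Kummer's bound and the number of real tritangents. On the cone, each contractible oval raises the minimum by exactly one. Three questions are left open by our methods.

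\begin{enumerate}
\item Determine the number $n$ in Table~\ref{tab}. We expect $n=20$, but we have no proof that $n<24$. If $n<24$, then type $3''$ on the cone is the only entry of the table for which the real tritangents cannot all be totally real.
\item Theorem~\ref{thm:main} treats curves with all $m_j\le8$ and with no totally real tritangent on a single oval. Which distributions of contact points occur without these restrictions? In particular, how many tritangents can have all three contact points on one oval?
\item For five ovals, there are $40$ tritangents that do not touch three ovals. Which subsets of them can be the set of totally real ones?
\end{enumerate}

\end{document}
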